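\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title{On the rainbow Tur\'an number of long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Erd\H{o}s and Gallai, every graph of average degree $d\ge 2$ has a cycle of length at least $d$.

We prove a rainbow version of this theorem. Every properly edge-colored graph on $n$ vertices with average degree $d>(\log n)^C$ has a rainbow cycle of length at least $d-(\log n)^C$, where $C$ is an absolute constant. The error term is best possible up to the value of $C$. In particular, the rainbow Tur\'an number of a path with $k$ edges is at most $\frac12\left(k+(\log n)^C\right)n$.
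\end{abstract}

\section{Introduction}

A subgraph of an edge-colored graph is \emph{rainbow} if no color is repeated on it. For a graph or a family of graphs $\mathcal F$, the \emph{rainbow Tur\'an number} $ex^*(n,\mathcal F)$ is the largest number of edges in a properly edge-colored $n$-vertex graph that contains no rainbow member of $\mathcal F$. This analogue of the Tur\'an number $ex(n,\mathcal F)$ was introduced by Keevash, Mubayi, Sudakov and Verstra\"ete \cite{KMSV}. We write $P_k$ for the path with $k$ edges and $\mathcal C_{>k}$ for the family of cycles with more than $k$ edges. Logarithms are in base $2$.

Erd\H{o}s and Gallai \cite{EG} proved that $ex(n,P_{k+1})\le kn/2$ and $ex(n,\mathcal C_{>k})\le k(n-1)/2$. The rainbow problem for paths was raised in \cite{KMSV}. Johnston and Rombach \cite{JR} showed that $ex^*(n,P_k)\ge kn/2-O_k(1)$ for $k\ge3$. In the other direction, a bound of Johnston, Palmer and Sarkar \cite{JPS} was improved as follows.

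\begin{thm}[Ergemlidze, Gy\H{o}ri and Methuku \cite{EGM}]\label{egm}
For all $k\ge1$, we have $ex^*(n,P_{k+1})<\left(\frac{9k}{7}+2\right)n$.
\end{thm}

More is known for special host graphs. Buci\'c, Frederickson, M\"uyesser, Pokrovskiy and Yepremyan \cite{BFMPY} found rainbow paths of length $(1-o(1))d$ in properly colored $d$-regular graphs, and Wilson \cite{Wilson} did so in regular digraphs. In a properly colored $K_n$, Alon, Pokrovskiy and Sudakov \cite{APS} found a rainbow cycle of length $n-O(n^{3/4})$, and Balogh and Molla \cite{BM} one of length $n-O(\sqrt n\log n)$. Recently Bowtell, Montgomery, M\"uyesser and Pokrovskiy \cite{BMMP} found a rainbow path on $n-1$ vertices for large $n$, as conjectured by Andersen.

In a general host graph, it is already difficult to find a single rainbow cycle. The hypercube, colored by directions, has degree $\log n$ and no rainbow cycle \cite{KMSV}. Janzer \cite{Janzer} was the first to show that a polylogarithmic average degree forces one. Several improvements, including one by Tomon \cite{Tomon}, led to the following bound.

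\begin{thm}[Alon, Buci\'c, Sauermann, Zakharov and Zamir \cite{ABSZZ}]
A properly edge-colored $n$-vertex graph with no rainbow cycle has average degree $O(\log n\log\log n)$.
\end{thm}

We show that an \emph{additive} polylogarithmic loss is all that the rainbow condition costs in the Erd\H{o}s--Gallai theorem, at every density.

\begin{thm}\label{main}
There is an absolute constant $C$ such that every properly edge-colored graph on $n\ge3$ vertices with average degree $d>(\log n)^C$ contains a rainbow cycle of length at least
$$d-(\log n)^C.$$
Consequently, for all $k\ge2$,
$$ex^*(n,P_k)\le ex^*(n,\mathcal C_{>k})\le \tfrac12\left(k+(\log n)^C\right)n .$$
\end{thm}

\textbf{Construction.} Let $n=k2^j$ and take the Cartesian product of a properly colored $K_k$ with the $j$-dimensional hypercube. Give each direction of the cube its own new color. A cycle uses each direction an even number of times, so a rainbow cycle stays inside one copy of $K_k$. Hence
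$$ex^*(n,\mathcal C_{>k})\ge \tfrac12\left(k-1+\log (n/k)\right)n .$$
Thus the error term in Theorem \ref{main} is best possible up to the value of $C$ whenever $d\le n^{0.99}$.

\vspace{2mm}

\textbf{Remark.} For paths, Theorem \ref{main} replaces the coefficient $\frac97$ of Theorem \ref{egm} by the optimal $\frac12+o(1)$ once $k$ exceeds a fixed power of $\log n$. It says nothing about paths of fixed length as $n\to\infty$. We make no attempt to optimize $C$. An error term $O(\log n)$ would settle the rainbow cycle problem of \cite{KMSV}.

\vspace{2mm}

\textbf{Overview of the proof and organization.} We pass to a subgraph with weak expansion, find a large rainbow linear forest with few components, and join the components using randomly reserved vertices and colors. The difficulty is that far more than $(\log n)^C$ vertices and colors have to be reserved. A color can contribute $1$ to the average degree and a vertex can contribute almost $2$, so we cannot afford to leave them unused.

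Section \ref{basic} contains the notation and some basic claims. In Section \ref{conn} we show how to close a forest into a cycle while also using up a given set of frequent colors. The proof then splits according to the number of color classes that are almost perfect matchings. Sections \ref{few} and \ref{many} deal with graphs that have noticeably fewer than $n$ such classes. In the remaining case there is no room to spare in either vertices or colors. We handle it in Section \ref{clique} by a random switching process, in which a small expanding set of unused colors is continually renewed from the colors that the switchings release.

Several ingredients come from earlier work. Claim \ref{expander} is a simple form of the expander argument of Koml\'os and Szemer\'edi \cite{KS}. The use of layers in Claim \ref{bulk} follows \cite{MPS}. Lemma \ref{connector} adapts the sprinkling method of \cite{Tomon,ABSZZ}, in the continuous form given by Lin \cite{Lin}. Repeated removal of greedy paths appears in \cite{BFMPY}. The expansion of random sets of colors goes back to \cite{AR,APS}, and switchings of logarithmic length along expanders were used for rainbow matchings in \cite{KPSY}.

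\section{Proof of Theorem \ref{main}}

Let the given graph have $N$ vertices, and put $L=\log N$. By increasing $C$ we may assume that $N$ is large. Fix parameters
$$\alpha>p>\gamma>q>\sigma>\beta>\mu>\eps>1/K,$$
where $\alpha=L^{-10^4}$ and each later term is the $10^4$-th power of the one before it. Put $r=\lceil 1/\eps\rceil$, and take $C$ with $L^C\ge 2K^2$. All implicit constants are absolute.

\subsection{Basic claims and notation}\label{basic}

A graph $H$ is a \emph{$\kappa$-expander} if at least $\kappa|S|$ edges leave every set $S$ of at most $|H|/2$ vertices.

\begin{claim}\label{expander}
A graph with at most $N$ vertices and average degree $D>2\kappa L$ contains a $\kappa$-expander with average degree $D'\ge D-2\kappa L$ and minimum degree at least $D'/2$.
\end{claim}
\begin{proof}
Choose a subgraph $H$, with average degree $D'$, that maximizes $D'-2\kappa\log|H|$. If $|S|\le|H|/2$, then $2e(H[S])\le (D'-2\kappa)|S|$ and $2e(H-S)\le D'(|H|-|S|)$. This gives the expansion. The second inequality with $|S|=1$ gives the minimum degree.
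\end{proof}

Applying the claim with $\kappa=K$, we obtain a $K$-expander $G$ with $n\le N$ vertices, average degree $d\ge K^2$ and minimum degree at least $d/2$. From now on $n$ and $d$ refer to $G$. \emph{It suffices to find a rainbow cycle of length at least $d-K$ in $G$.} Note that $\eps\ge n^{-1/10^4}$, so there is ample room in the applications of Chernoff's and McDiarmid's inequalities below.

We write $c(e)$ for the color of an edge $e$, and $E=E(G)$. A \emph{cherry} is a path with two edges. A \emph{linear forest} is a vertex-disjoint union of paths. We allow single-vertex paths and count their vertices as ends.

\begin{definition}
A color is \emph{full} if it appears on at least $(1-\gamma)n/2$ edges of $G$, and \emph{partial} otherwise. An edge is called full or partial according to its color.
\end{definition}

\begin{claim}\label{greedy}
A properly colored graph of average degree $D$ has a rainbow path of length at least $D/4$.
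\end{claim}
\begin{proof}
Pass to a subgraph of minimum degree at least $D/2$. If a longest rainbow path in it has length $\ell$, then its end has degree at most $2\ell$.
\end{proof}

\begin{claim}\label{merge}
Let $0<\zeta\le1$, and let $F$ be a rainbow linear forest with at most $\zeta^2n/25$ components. Suppose that at each end of $F$ we are given at least $\zeta n$ edges whose colors and other endpoints do not appear in $F$. By adding cherries made of these edges, we can turn $F$ into a rainbow linear forest with at most $3/\zeta$ components.
\end{claim}
\begin{proof}
While there are at least $k=\lceil2/\zeta\rceil$ components, pick one end from each of $k$ components. By inclusion--exclusion, two of these ends have at least $n/\binom k2>\zeta^2n/5$ common neighbors along the given edges. Each earlier cherry rules out at most five of these neighbors, so we can join the two components.
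\end{proof}

For a function $g$ on edges, $g(X)$ denotes its sum over the edges of $X$. The next claim accounts for a small set of exceptional edges with no loss at all.

\begin{claim}\label{small}
Let $g:E\to\{0,1,2\}$ and suppose that $s=2g(E)/n\le n/10^4$. Then there is a rainbow linear forest $F$ in the support of $g$ with $g(F)\ge s$ and $e(F)\le\lceil s\rceil$.
\end{claim}
\begin{proof}
Let $m=\lfloor n/6\rfloor$. For each vertex or color $z$, let $g_z$ be the $m$-th largest value of $g$ on the edges of $z$, or $0$ if $z$ has fewer than $m$ edges. Call $z$ \emph{heavy} if $g_z>0$. At most $3g(E)/m\le10s$ vertices and colors are heavy. Put
$$g'(uv)=\max\{0,\ g(uv)-g_u-g_v-g_{c(uv)}\}.$$
Every vertex and every color has fewer than $m$ edges with $g'>0$. Choosing such edges greedily in decreasing order of $g'$, we find a rainbow matching $M$ with $g'(M)\ge 2g'(E)/n$ and $|M|\le\lceil s\rceil$.

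Now add edges until every heavy vertex has degree two and every heavy color is used. The edge added for $z$ is chosen with $g\ge g_z$, and so that its endpoints and color, apart from $z$ itself, are new and not heavy. This is possible, as fewer than $m$ vertices and colors are ever forbidden and each blocks at most one edge of $z$. We get a rainbow linear forest $F$ with
$$g(F)\ge g'(M)+2\sum_v g_v+\sum_c g_c\ge\frac2n\Big(g'(E)+n\sum_vg_v+\frac n2\sum_cg_c\Big)\ge s .$$
If $F$ has more than $\lceil s\rceil$ edges, keep only $\lceil s\rceil$ of them.
\end{proof}

\begin{definition}
Given $w:E\to[0,10/n]$, the \emph{load} $w(z)$ of a vertex or color $z$ is the total weight of its edges. We call $w$ a \emph{weighting} if every vertex has load at most $2$ and every color has load at most $1$.
\end{definition}

For example, $w_0\equiv2/n$ is a weighting with $w_0(E)=d$.

We use the following special case of a theorem of Ehard, Glock and Joos \cite[Theorem 1.2]{EGJ}. Let $\Delta$ be large, and let $\mathcal H$ be a $3$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1/2}$ and at most $\Delta^3$ edges. Given at most $\Delta^3$ sets $X\subseteq E(\mathcal H)$, each of size at least $\Delta^{3/2}$, there is a matching containing $(1\pm\Delta^{-1/900})|X|/\Delta$ edges of each $X$.

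\begin{claim}\label{bulk}
Let $w$ be a weighting and let $\mathcal X$ be a family of at most $2n$ subsets of $E$. There is a rainbow linear forest $F$ in the support of $w$, with no isolated vertices and at most $\eps n$ components, such that $|E(F)\cap X|\ge w(X)-\eps n$ for all $X\in\mathcal X\cup\{E\}$.
\end{claim}
\begin{proof}
Put $\theta=\eps/6$, $\ell=\lceil1/\theta\rceil$ and $x_v=\max\{w(v)/2,\theta\}$. Take $\ell$ layers indexed by $\mathbb Z_\ell$. Independently, \emph{place} each vertex $v$ with probability $x_v$, in a uniformly random layer. If $u$ is in layer $i$ and its neighbor $v$ is in layer $i+1$, keep the arc $u\to v$ with probability $\theta^2nw(uv)/(10x_ux_v)$. The triples $\{u^+,v^-,c(uv)\}$ of the kept arcs form a hypergraph with codegrees at most $1$.

Let $D=\theta^2n/(5\ell)$. An edge $e$ gives a kept arc with probability $Dw(e)$. Given that $u$ is placed, each of $u^+$ and $u^-$ has expected degree $Dw(u)/(2x_u)\le D$. So with high probability all degrees are at most $\Delta=(1+\theta)D$, at most $w(E)+2\theta n$ vertices are placed, and every $X$ contains at least $D(w(X)-\theta n)$ kept arcs.

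Apply the theorem above to the sets with $w(X)\ge\eps n$. We get a rainbow digraph with in- and out-degrees at most $1$ that has at least $w(X)-3\theta n$ arcs in each such $X$. Its cycles have length at least $\ell$, so deleting at most $\theta n$ arcs leaves a linear forest. If $w(E)\ge\eps n$, the number of its components is at most $(w(E)+2\theta n)-(w(E)-4\theta n)=\eps n$. Otherwise the empty forest works.
\end{proof}

\subsection{Finding connectors and using up colors}\label{conn}

\begin{definition}
A \emph{connector} of a colored graph $H$ is a set of vertices and colors such that any two distinct vertices of $H$ are joined by a rainbow path in $H$ whose inner vertices and colors all belong to this set.
\end{definition}

\begin{lemma}\label{connector}
Let $H\subseteq G$ be a $\kappa$-expander, and let $a,b\in(0,1]$ satisfy $ab\kappa\ge L^5$. Choose each vertex with probability $a$ and each color with probability $b$, independently. With probability at least $1-N^{-2}$, the chosen set is a connector of $H$.
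\end{lemma}
\begin{proof}
Let $h=|H|\ge2$, $a'=a/(4L)$ and $b'=b/(4L)$. Fix a vertex $x$. For $\theta\in[\frac12,1]$, switch each vertex \emph{on} with probability $\theta a'$ and each color with probability $\theta b'$. Let $U\ni x$ be the set of vertices reachable from $x$ by a rainbow path whose inner vertices and colors are on. It is enough to show that $\Pr(|U|=h)\ge\frac12$ for some $\theta$. Indeed, we can then take the union of $\lfloor4L\rfloor$ independent trials and apply a union bound over $x$.

Let $\psi(j)=\sum_{i=1}^{j-1}1/\min\{i,h-i\}$, so that $0\le\psi\le2L$. For a vertex or color $z$, let $U_z^+$ and $U_z^-$ be the set $U$ when $z$ is forced to be on or off, and put $\Delta_z=\psi(|U^+_z|)-\psi(|U^-_z|)$. The function $\Psi(\theta)=\E\,\psi(|U|)$ satisfies
$$\Psi'=a'\sum_u\E\Delta_u+b'\sum_c\E\Delta_c .$$
Fix $\theta$ with $\Psi'(\theta)\le4L$. Put $\nu=\min\{|U|,h-|U|\}$, and read all fractions with denominator $\nu$ as $0$ when $|U|=h$. If $|U|<h$, then
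\begin{equation}\label{delta}
\Delta_z\ge\tfrac12\min\big\{1,\ |U_z^+\setminus U_z^-|/\nu\big\}.
\end{equation}

An \emph{exit} at $u\in U$ is an edge $uv$ with $v\notin U$. It is \emph{open} if its color is on. Let $B$ be the set of vertices with more than $2\nu$ open exits. If $u\in B$, then $\nu=|U|$, and a path witnessing $u\in U$ has fewer than $\nu$ colors. So $u$ is off, and switching it on adds more than $\nu$ vertices to $U$. Therefore
\begin{equation}\label{B}
|B|\le2\sum_u\Delta_u .
\end{equation}

Call an open exit $uv$ \emph{ready} if $v\in U_u^+$ and $u$ has at most $6\nu$ open exits. Let $k_c$ be the number of ready exits of color $c$. By \eqref{delta},
\begin{equation}\label{ready}
\sum_ck_c/\nu\le12\sum_u\Delta_u .
\end{equation}
Let $n_c\le\nu$ be the number of exits of color $c$ at vertices of $U\setminus B$. Writing $k_c^+$ and $\nu^+$ for the values obtained when $c$ is forced to be on, we claim that
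\begin{equation}\label{nc}
n_c/\nu\le4\Delta_c+2k_c^+/\nu^+ .
\end{equation}
If $|U_c^+\setminus U_c^-|\ge\nu/2$, this follows from \eqref{delta}. Otherwise $\nu/2\le\nu^+\le3\nu/2$, and at most $2\nu\Delta_c$ of the exits counted by $n_c$ meet $U_c^+\setminus U_c^-$. Any other such exit $uv$ has $u\in U_c^-$ and $v\notin U_c^+$. Once $c$ is on, $u$ has at most $2\nu+1\le6\nu^+$ open exits, and switching $u$ on makes $v$ reachable. So $uv$ is then ready, which proves \eqref{nc}.

Since $\E(k_c^+/\nu^+)\le(2/b')\,\E(k_c/\nu)$, inequalities \eqref{B}--\eqref{nc} give
\begin{equation}\label{sum}
\E\Big(\sum_c\frac{n_c}\nu+\frac{|B|}{b'}\Big)\le\frac{50\Psi'}{a'b'}=O(\kappa/L^2).
\end{equation}
Suppose that $b'\kappa/4\le|U|<h$. We show that the random variable in \eqref{sum} is then at least $\kappa/8$. If $|U|>h/2$, then $B$ is empty and there are at least $\kappa\nu$ exits. If $|B|\ge\frac12\min\{\kappa,|U|\}$, then $|B|/b'\ge\kappa/8$. In the remaining case, expansion gives at least $(\kappa-|B|)|U\setminus B|\ge\kappa\nu/4$ exits at $U\setminus B$.

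So this event has probability $o(1)$. As $x$ has degree at least $\kappa$, the event $|U|<b'\kappa/4$ also has probability $o(1)$, and we are done.
\end{proof}

\begin{definition}
Let $H\subseteq G$ be a $K$-expander. To \emph{take a reserve} in $H$, give each vertex and color of $H$ at most one label, independently. Label $0$ has probability $\mu$, and each of the labels $1,\dots,2r$ has probability $\mu/(2r)$. Labeled vertices and colors are \emph{reserved}.
\end{definition}

\begin{claim}\label{reserve}
With high probability the following hold.
\begin{itemize}
\item[(R1)] At most $3\mu n$ vertices are reserved, and each vertex of $G$ meets at most $3\mu n$ edges of reserved color.
\item[(R2)] For $1\le i\le r$, the labels $2i-1$ and $2i$ together form a connector of $H$. Its paths can be chosen with at most three inner vertices of $H$-degree greater than $0.9n$.
\item[(R3)] Suppose that a subgraph $H'\subseteq H$ of minimum degree at least $\gamma n/2$ was fixed in advance. Then any rainbow linear forest in $H'$ that avoids the reserve and has at most $\eps n$ components extends to one with at most $3\mu^{-3}$ components. The extension adds only cherries of $H'$ whose centers and colors have label $0$.
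\end{itemize}
\end{claim}
\begin{proof}
Chernoff's inequality gives (R1). It also gives every vertex of $H'$ at least $\mu^3n$ edges of $H'$ whose color and other endpoint have label $0$, so (R3) follows from Claim \ref{merge}.

By Lemma \ref{connector}, label $2i-1$ alone forms a connector. Two vertices of degree greater than $0.9n$ are joined by at least $n/5$ cherries with pairwise disjoint colors. With high probability, at least three of these have center and colors of label $2i$. For (R2), use such a cherry to replace the part of a path between its first and last inner vertices of degree greater than $0.9n$.
\end{proof}

We always assume that a reserve has these properties, with $H'=H$ unless stated otherwise. The next lemma closes a forest into a cycle and recovers the colors that were set aside.

\begin{lemma}\label{close}
Take a reserve in a $K$-expander $H\subseteq G$, and let $\sigma^3\le\rho\le1$. Let $R$ be a set of unreserved vertices of $H$. Let $A$ be a set of at most $\rho^2n/200$ colors, each with at least $\rho n$ edges in $H[R]$. Let $F\subseteq G$ be a rainbow linear forest with at least two vertices and at most $\mu^{-4}$ components, whose ends lie in $H$. Suppose that $F$ avoids $R$, $A$ and the connectors in (R2).

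Then some rainbow cycle contains $F$ and all but at most $1/\mu$ colors of $A$. It consists of $F$, at most $r$ paths given by (R2), and edges of $H[R]$ with colors in $A$.
\end{lemma}
\begin{proof}
Put $\Lambda=L/\rho$. We first find a few small regions of $H[R]$ in which the colors of $A$ can be used. We then route the cycle through these regions, and only afterwards fill them in.

\emph{Finding the regions.} We remove colors from $A$ in stages, until fewer than $\Lambda^{20}$ remain. Suppose that $a_j$ colors remain at stage $j$, and consider the subgraph of $H[R]$ formed by them. After deleting any $100a_j/\rho\le\rho n/2$ vertices, it still has average degree at least $\rho a_j$. Using Claim \ref{expander}, pick vertex-disjoint $(a_j/4\Lambda)$-expanders of average degree at least $\rho a_j/2$ in it, until their union $W_j$ has at least $100a_j/\rho$ vertices. We call these expanders \emph{regions}. There are $O(\rho^{-2})$ of them.

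Let $A_j$ be the set of colors with at least $\rho|W_j|/8$ edges in $W_j$. Since $e(W_j)\ge\rho a_j|W_j|/4$, we have $|A_j|\ge\rho a_j/4$. Remove $A_j$ and go to the next stage. There are $O(\Lambda)$ stages, and hence at most $\Lambda^4$ regions in total. Regions from different stages may overlap.

We now give each region $\lfloor\Lambda^2\rfloor$ \emph{local} connectors. Each vertex and color independently joins at most one of all these sets. For a region of stage $j$, a vertex of the region joins a given set with probability $\Lambda^{-7}$, and a color of the region joins it with probability $\Lambda^{14}/a_j$. By Lemma \ref{connector} and the inequalities of Markov and Chernoff, there is an outcome with the following properties.
\begin{itemize}
\item All these sets are connectors of their regions, and together they contain at most $2\Lambda^{20}$ colors.
\item Each color of $A_j$ has at least $\rho|W_j|/16$ edges in $W_j$ with no endpoint in a local connector.
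\item At least half of the vertices of each region lie in no local connector.
\end{itemize}
Choose two \emph{terminals} in each region, all distinct and outside the local connectors.

\emph{Routing the cycle.} Arrange the components of $F$ and the pairs of terminals in a cyclic order. Join consecutive ones by paths from distinct connectors in (R2) that share no color with a local connector. This is possible because $r>\mu^{-4}+\Lambda^4+2\Lambda^{20}$.

\emph{Filling in the regions.} Go through the stages from last to first. At stage $j$ we choose disjoint rainbow paths in $W_j$ that use exactly those colors of $A_j$ which are not yet used and lie in no local connector. The paths must avoid the local connectors, the terminals and the paths chosen before.

By the order of the stages, the terminals and earlier paths occupy at most $3a_j$ vertices of $R$. So every color of $A_j$ always has at least $\rho|W_j|/32$ available edges. If $u$ colors are still to be used, Claim \ref{greedy} gives a path that uses at least $\rho u/64$ of them. Hence $O(\Lambda)$ paths suffice for the stage, and each lies in one region.

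Finally, in each region, use its local connectors to join its paths into a single path between its terminals. This gives a rainbow cycle that misses at most $3\Lambda^{20}\le1/\mu$ colors of $A$.
\end{proof}

\subsection{Finding the cycle when there are few partial edges}\label{few}

In this subsection we assume that there are fewer than $(1-\alpha)n$ full colors and at most $\gamma n^2$ partial edges. This includes the case when $G$ is sparse.

Call a color \emph{popular} if it has at least $n/10$ edges, and \emph{rare} otherwise. Let $a\le5d$ be the number of popular colors, and let $G_0$ be the graph of the edges of rare color. Let $Z_0$ be the set of vertices of $G_0$-degree greater than $0.9n$, and $Z_1$ the set of those with $G_0$-degree in $[n/20,0.9n]$. Let $E_0$ be the set of edges of $G_0$ that avoid $Z_0\cup Z_1$. Then $|Z_0|\le3\gamma n$, $|Z_1|\le40\gamma n$ and
\begin{equation}\label{count}
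d\le a+2|Z_0|+1.8|Z_1|+2|E_0|/n .
\end{equation}
We will collect the four terms separately.

Take a reserve in $G$. We use (R3) only if $d\ge20\gamma n$, and then with $H'=G-Z_0$. Independently choose two disjoint random sets $R$ and $R'$, putting each vertex into each of them with probability $p$. A vertex is \emph{free} if it is unreserved and lies in neither set. Now delete the reserved vertices and $Z_0$ from $R$ and $R'$. By Chernoff's and Markov's inequalities, we may assume the following.
\begin{itemize}
\item All but at most $3pn$ vertices are free, including at least $95\%$ of each of $Z_0$ and $Z_1$.
\item At least $90\%$ of the edges of $E_0$ have free endpoints and an unreserved color.
\item Every popular color has at least $p^3n$ edges inside $R$.
\item Any two vertices of $Z_0$ have at least $pn/2$ common $G_0$-neighbors in $R'$.
\end{itemize}

We build a rainbow linear forest $F_0\subseteq G_0$ on free vertices and unreserved colors, in three disjoint parts.

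First we take paths from $E_0$. As long as fewer than $2|E_0|/n$ edges have been taken, their vertices and colors block at most $\frac{2|E_0|}n\left(\frac n{10}+\frac{2n}{20}\right)=0.4|E_0|$ edges of $E_0$. So Claim \ref{greedy} gives a new path of length at least $|E_0|/(4n)$. We thus obtain at most eight paths with $\lceil2|E_0|/n\rceil$ edges in total.

Second, if $|Z_0|\ge2$, we take a cherry $z_1yz_2$ with $z_1,z_2\in Z_0$ and $y\notin Z_0\cup Z_1$.

Third, we regard the free vertices of $Z_1$ as single-vertex paths, and join them by Claim \ref{merge} with $\zeta=1/25$, using centers outside $Z_0\cup Z_1$. This gives at most $75$ paths with at least $1.9|Z_1|-150$ edges. Altogether $F_0$ has $O(\gamma n)$ vertices and $O(1)$ components.

If $d<20\gamma n$, let $F=F_0$. Otherwise, consider the edges of unreserved full color that join free vertices outside $V(F_0)\cup Z_0$. Each such color has at least $(1-7p)n/2$ of these edges. Spread weight $1$ evenly over them. Every vertex gets load at most $2(1-\alpha)/(1-7p)\le2$, so this is a weighting. Let $F$ be the union of $F_0$ and the forest obtained from Claim \ref{bulk} and (R3). If necessary, add two free vertices outside $Z_0$ so that $F$ has at least two vertices.

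At most $10\gamma n$ popular colors are partial. So in both cases, the set $A$ of popular colors missing from $F$ has size $O(\gamma n)$. Lemma \ref{close} with $\rho=p^3$ gives a rainbow cycle $Q\supseteq F$ with at least $a-1/\mu$ edges of popular color. This cycle avoids $R'$ and contains at most $3r+2$ vertices of $Z_0$. Every rare color on it is reserved or lies on $F_0$.

If $|Z_0|\ge2$, replace $z_1yz_2$ by a path in $G_0$ from $z_1$ to $z_2$ that alternates between $Z_0$ and $R'$ and visits all of $Z_0\setminus V(Q)$. We can choose it greedily, keeping the cycle rainbow, since only $O(\gamma n)$ of the $pn/2$ candidates are blocked at each step. The resulting cycle has length at least
$$(a-1/\mu)+2(|Z_0|-3r-1)+(1.9|Z_1|-150)+2|E_0|/n,$$
which is at least $d-K$ by \eqref{count}.

\subsection{Finding the cycle when there are many partial edges}\label{many}

Now assume that there are fewer than $(1-\alpha)n$ full colors and more than $\gamma n^2$ partial edges. Then $G$ has minimum degree at least $\gamma n$.

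Suppose that some weighting has total weight at least $d+\beta^3n$. Take a reserve in $G$ and remove the weight from all edges with a reserved endpoint or color. This costs $O(\mu n)$. Claim \ref{bulk}, (R3) and Lemma \ref{close} with $A=R=\emptyset$ then give a rainbow cycle of length at least $d$. So we may assume that
\begin{equation}\label{noslack}
w(E)<d+\beta^3n\quad\text{for every weighting }w.
\end{equation}

Let $Z$ be the set of vertices of degree at least $(1-\sigma)n$, and let $Y=V(G)\setminus Z$. Every vertex of $Z$ meets at least $\alpha n/2$ partial edges. Put $\tau(e)=|e\cap Y|$. For a color $c$, let $\tau_c$ be the value of $\tau$ on the edge of color $c$ at a uniformly random vertex, with $\tau_c=0$ if there is no such edge.

\begin{claim}\label{variance}
We have $|Z|\ge\gamma n/2$ and $\sum_c\Var\tau_c<\beta n$.
\end{claim}
\begin{proof}
If $|Z|<\gamma n/2$, then $Y$ spans at least $\gamma n^2/2$ partial edges. Multiplying $w_0$ by $1+\sigma$ on these edges gives a weighting that contradicts \eqref{noslack}.

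Next suppose that $\sum_c\Var\tau_c\ge\beta n$. For an edge $e$ of color $c$, put
$$w(e)=\frac2n\cdot\frac{1+\beta\tau(e)}{1+\beta\,\E\tau_c}.$$
Every color has load at most $1$. Compared with $w_0$, the total load on $Y$ has increased by
$$\sum_c\frac{\beta\Var\tau_c}{1+\beta\,\E\tau_c}\ge\frac{\beta^2n}2 .$$

We now restore the loads on $Z$, each of which has changed by at most $4\beta$. Multiply the weights inside $Z$ by $1-10\beta/\gamma$. Each $z\in Z$ has at least $\gamma n/4$ neighbors in $Z$, so its load becomes $w_0(z)-f_z$ with $0\le f_z=O(\beta/\gamma)$. Choose a set $N_z$ of at least $\alpha n/4$ vertices joined to $z$ by partial edges, with $N_z\subseteq Y$ or $N_z\subseteq Z$.
\begin{itemize}
\item If $N_z\subseteq Y$, spread an extra weight $f_z$ evenly over the edges from $z$ to $N_z$.
\item If $N_z\subseteq Z$, then $N_z$ spans $e_z\ge|N_z|^2/4$ edges. For each such edge $uv$, subtract $f_z/(2e_z)$ from $uv$ and add the same amount to each of $zu$ and $zv$.
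\end{itemize}
After this is done for all $z$, every $z\in Z$ has load $w_0(z)$, and no load on $Y$ has decreased. The load of a full color has not increased. Every weight is within a factor $1+O(\beta/(\gamma\alpha^2))$ of $2/n$, so the constraints for $Y$ and for the partial colors hold as well. We have found a weighting of total weight at least $d+\beta^2n/4$, contradicting \eqref{noslack}.
\end{proof}

Call an edge \emph{crossing} if it joins $Y$ to $Z$. Write $f_j(c)=\Pr(\tau_c=j)$, and let $A=\{c:f_1(c)\ge\frac12\}$. We have $f_j(c)(1-f_j(c))\le\Var\tau_c$ and $f_2(c)\le1-\gamma/2$. So Claim \ref{variance} gives
\begin{equation}\label{structure}
\sum_cf_2(c)\le\frac{2\beta n}\gamma,\qquad \sum_{c\notin A}f_1(c)\le2\beta n,\qquad\sum_{c\in A}(1-f_1(c))\le2\beta n .
\end{equation}
As there are at most $n^2/4$ crossing edges, $|A|\le0.51n$.

One example to keep in mind has $|Y|=|Z|=n/2$, with $Y$ independent, all other edges present, and $n/2$ colors on the crossing edges. There $d=3n/4-1/2$ and no rainbow cycle is longer than $3n/4$. So in general we must use almost all of both $A$ and $Z$.

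Let $G'$ be obtained from $G$ by deleting the edges inside $Z$ with colors in $A$. By \eqref{structure} there are at most $\beta n^2$ of these, and $G'$ still has minimum degree at least $\gamma n$. On $G'$, let $g(e)=\tau(e)-1$ if $c(e)\in A$, and $g(e)=\tau(e)$ otherwise. Put $g=0$ outside $G'$. Then $g$ takes values in $\{0,1,2\}$, and $g(E)\le3\beta n^2/\gamma$.

Call a color \emph{surplus} if it is partial and not in $A$. Call $z\in Z$ \emph{bad} if fewer than $\alpha n/4$ edges of surplus color join it to $Z$. By \eqref{structure}, at most $2\beta n/\gamma$ colors of $A$ are partial, so there are $O(\beta n^2/\gamma)$ partial crossing edges. A bad vertex meets at least $\alpha n/5$ of them. Hence there are at most $\sqrt\beta n$ bad vertices.

Apply Claim \ref{small} to $g$, add the uncovered bad vertices as single-vertex paths, and apply Claim \ref{merge} in $G'$. We get a rainbow linear forest $F_0\subseteq G'$ with $O(\sqrt\beta n)$ vertices and $O(1/\gamma)$ components. It contains all bad vertices and satisfies $g(F_0)\ge2g(E)/n$.

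Suppose that a rainbow cycle $Q\subseteq G'$ contains $F_0$ and all but $1/\mu$ colors of $A$. Then
$$2|V(Q)\cap Y|=\tau(Q)\ge\frac{2g(E)}n+|A|-\frac1\mu\ge\frac2n\sum_{y\in Y}\deg_G(y)-\frac1\mu ,$$
and therefore
\begin{equation}\label{YZ}
|V(Q)\cap Y|+|Z|\ge d-1/\mu .
\end{equation}
It remains to find such a cycle into which all missing vertices of $Z$ can be inserted.

Let $H$ be $G'$ with the inner vertices and the colors of $F_0$ deleted. It has minimum degree at least $\gamma n/2$, and it contains all but $O(\sqrt\beta n^2)$ edges of $G$. If both sides of a cut of $H$ have at least $\gamma n/4$ vertices, then one side contains at least $\gamma n/5$ vertices of $Z$, so the cut has $\Omega(\gamma^2n^2)$ edges. Smaller sets expand by the minimum degree. Thus $H$ is a $K$-expander.

Take a reserve in $H$. With high probability no end of $F_0$ is reserved. Independently, put each vertex into $R$ with probability $\sigma$, and each surplus color into $T$ with probability $q$. Delete the reserved vertices and $V(F_0)$ from $R$. Let $G^*$ consist of the edges of $H$ that avoid $V(F_0)$, $R$, $T$ and the reserve. For $z\in Z$, let $X_z$ be the set of edges $uv$ of $G^*[Z]$ such that $zu$ and $zv$ are edges with colors in $T$. With high probability:
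\begin{itemize}
\item $|R|\le1.1\sigma n$, and each color of $A$ not on $F_0$ has at least $\sigma^3n$ edges in $H[R]$;
\item if $z\in Z$ sends $b$ edges of surplus color to $Z$, then $qb\pm\sigma n/2$ of them have colors in $T$;
\item if $z\in Z$ is not bad, then $|X_z|\ge q^3n^2$.
\end{itemize}
For the last property, note that $z$ lies in $\Omega(\alpha^2n^2)$ triangles $zuv$ of $G[Z]$ with $c(zu)$ and $c(zv)$ surplus. By McDiarmid's inequality, $\Omega(q^2\alpha^2n^2)$ of them have these two colors in $T$ and $c(uv)\notin T$. Only $O(\sigma n^2)$ of these edges $uv$ are missing from $G^*$.

We define a weighting $w$ on $G^*$. By \eqref{structure} and (R1), all but $O(\sqrt\beta n)$ colors of $A$ have at least $(1-3\sigma)n/2$ crossing edges in $G^*$. For each of these colors, spread weight $1$ evenly over those edges. Give an edge of $G^*[Z]$ weight $\frac2n(1-10\sigma)$, divided by $1-q$ if its color is surplus.

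Color loads are at most $1$ because $q<\gamma$, and loads on $Y$ are at most $2$ because $|A|\le0.51n$. If $z\in Z$ meets $a\le0.51n$ crossing edges with colors in $A$, then
$$w(z)\le\tfrac2n\big((1+4\sigma)a+(1-10\sigma)(n-a)+\sigma n\big)\le2 .$$
So $w$ is a weighting. The crossing edges have total weight $|A|-O(\sqrt\beta n)$, which is $\frac2ne_G(Y,Z)-O(\sqrt\beta n)$ by \eqref{structure}. The edges inside $Z$ have total weight $\frac2ne(G[Z])-O(\sigma n)$. So the total load on $Z$ is $2|Z|-O(\sigma n)$.

Apply Claim \ref{bulk} to these two sets of edges and to the sets $X_z$. The resulting forest misses $O(\sqrt\beta n)$ colors of $A$ and $O(\sigma n)$ vertices of $Z$. It has at least $q^3n$ edges in $X_z$ for each $z\in Z$ that is not bad. Extend it by (R3) and add $F_0$. Then apply Lemma \ref{close} with $\rho=\sigma^3$ to the colors of $A$ that are still missing. This gives a rainbow cycle $Q$ satisfying \eqref{YZ}.

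Finally, insert the vertices $z\in Z\setminus V(Q)$ one at a time, replacing an edge $uv\in X_z$ of the cycle by $uzv$. A color of $T$ on the cycle is reserved, lies on $F_0$, or comes from an earlier insertion. So only $O(\sigma n)$ of the $q^3n$ choices are blocked at each step. By \eqref{YZ}, the final cycle has length at least $d-K$.

\subsection{Finding the cycle when there are almost $n$ full colors}\label{clique}

We are left with the case in which the set $A$ of full colors has size at least $(1-\alpha)n$. Then there are at least $(1-2\alpha)n^2/2$ full edges, $|A|\le n/(1-\gamma)$, and $G$ has minimum degree at least $0.49n$. If $s\le2\alpha n$ is the average degree of the spanning graph of partial edges, then
\begin{equation}\label{As}
d\le|A|+s .
\end{equation}
In this subsection we put
$$m=2\lceil L^2\rceil,\qquad \delta=L^{-20},\qquad\lambda=L^{-40},\qquad t=\lceil L^{100}\rceil,\qquad \ell=\lceil\delta n\rceil .$$

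Call a vertex \emph{good} if it meets at least $(1-\sqrt\alpha)n$ full edges. Let $V_0$ be the set of good vertices, so that $|V_0|\ge(1-2\sqrt\alpha)n$. For $c\in A$, let $\phi_c$ be the involution of $V_0$ that swaps the endpoints of each edge of color $c$ inside $V_0$, and let $S_c$ be its permutation matrix. Let $J$ be the matrix with all entries $1/|V_0|$, and let $\|\cdot\|$ be the operator norm.

Suppose that $A'\subseteq A$ has size $(1-O(\sqrt\alpha))n$. Then every row of $\sum_{c\in A'}S_c$ has $(1-O(\sqrt\alpha))n$ entries equal to $1$. Bounding the norm by absolute row sums, we get
\begin{equation}\label{avg}
\Big\|\frac1{|A'|}\sum_{c\in A'}S_c-J\Big\|=O(\sqrt\alpha).
\end{equation}
We also use the matrix Azuma inequality \cite[Theorem 7.1]{Tropp}. If $\Gamma_i$ are martingale differences that are symmetric matrices of order at most $n$, and $\|\Gamma_i\|\le b_i$, then $\Pr(\|\sum\Gamma_i\|\ge x)\le2n\exp(-x^2/(8\sum b_i^2))$.

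\subsubsection*{The initial cycle}

By Claims \ref{small} and \ref{merge}, there is a rainbow linear forest $F_0$ with $O(\sqrt\alpha n)$ vertices and $O(1)$ components that contains at least $s$ partial edges and all vertices outside $V_0$.

Sample $1+m\lceil1/\delta\rceil$ \emph{palettes}, each consisting of $t$ independent uniformly random colors of $A$ not on $F_0$. With high probability all sampled colors are distinct. By \eqref{avg} and the matrix Azuma inequality, we may also assume that each palette $T'$ satisfies
\begin{equation}\label{palette}
\Big\|\sum_{c\in T'}S_c-tJ\Big\|\le\lambda t .
\end{equation}
Call one palette $T$, and set the others aside until the end.

Delete from $G$ the inner vertices and colors of $F_0$, and all palettes. The remaining graph has minimum degree at least $0.4n$ and misses only $O(\sqrt\alpha n^2)$ edges, so it is a $K$-expander. Take a reserve in it that avoids the ends of $F_0$. Give weight $2/n$ to each of its full edges that avoids $F_0$ and the reserve. Claim \ref{bulk}, (R3) and Lemma \ref{close} (with no colors to use up) give a rainbow cycle $Q\supseteq F_0$ that avoids the palettes and has $(1-O(\sqrt\alpha))n$ full edges.

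We will modify $Q$ and $T$ by a random process. Throughout, $Q$ is a rainbow union of disjoint cycles, each with at least $\ell$ good vertices, and $T$ is a set of full colors not on $Q$. A full color is \emph{spare} if it is not on $Q$, not in $T$ and not set aside. An edge of $Q$ is \emph{flexible} if it is full and lies inside $V_0$. We only ever delete and add flexible edges, and their number never decreases. So there are always $(1-O(\sqrt\alpha))n$ of them.

The process \emph{succeeds} when $Q$ covers every vertex or no spare color is left. In both cases $|V(Q)|\ge d-K$; in the second case this follows from \eqref{As}.

Put $X=\sum_{c\in T}S_c$. The process \emph{fails} if one of the following conditions is violated, where $C_1$ is a sufficiently large absolute constant.
\begin{itemize}
\item[(I1)] $t/2\le|T|\le t$.
\item[(I2)] $\|X-|T|J\|\le t/4$.
\item[(I3)] $X=X'+X''$, where the entries of $X'$ lie in $[0,C_1t/n]$ and $\|X''\|\le3\lambda t$.
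\end{itemize}
By \eqref{palette}, these conditions hold at the start.

\subsubsection*{One step of the process}

Orient the cycles of $Q$. For $u\in V_0$, let $\pi(u)$ be the next good vertex on its cycle, with $\pi(u)=u$ if $u\notin V(Q)$. Call $u$ \emph{flexible} if the edge of $Q$ leaving $u$ is flexible; this edge is then $u\pi(u)$. Call $u$ and $v$ \emph{close} if $v=\pi^j(u)$ for some $|j|\le2\ell$.

A \emph{bridge} from $x_0$ to $x_m$ is a sequence $(c_1,\dots,c_m)\in T^m$ such that the walk defined by $x_i=\pi^{-1}(\phi_{c_i}(x_{i-1}))$ leads from $x_0$ to $x_m$. Its \emph{inner points} are $x_1,\dots,x_{m-1}$. To \emph{apply} it, delete the edges $x_i\pi(x_i)$ for $0<i<m$, and add the edges $x_{i-1}\pi(x_i)$, of color $c_i$, for $0<i\le m$. This raises the degrees of $x_0$ and $\pi(x_m)$ by one and preserves all other degrees.

If the colors are chosen independently and uniformly from $T$, we call the walk \emph{free}. Its transition matrix $P$ is doubly stochastic, and $\|P-J\|\le\frac12$ by (I1) and (I2). So for $j\ge m/100$, all entries of $P^j$ equal $(1\pm n^{-10})/|V_0|$. In particular, there is a bridge between any two vertices of $V_0$. A uniformly random bridge with given ends has the following property.
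\begin{itemize}
\item[($*$)] Omit any block of at least $m/100$ consecutive steps. Up to a factor $1\pm n^{-9}$, the remaining colors are independent and uniform in $T$. Thus the remaining points form independent free walks, forwards from $x_0$ and backwards from $x_m$.
\end{itemize}

There are two kinds of move.

\emph{Color move.} Take a spare color $c$. Choose $u$ uniformly among the vertices for which $v=\phi_c(u)\ne u$ and $u,v,\pi^{-1}(v)$ are flexible.
\begin{itemize}
\item If $u$ and $v$ are not close, delete $u\pi(u)$ and $\pi^{-1}(v)v$, add $uv$, and apply a random bridge from $\pi^{-1}(v)$ to $u$.
\item If they are close, swap their names if necessary so that $u=\pi^j(v)$ with $0<j\le2\ell$. Delete $u\pi(u)$ and $v\pi(v)$, add $uv$, and apply a random bridge from $\pi(v)$ to $u$.
\end{itemize}
The \emph{seeds} of this move are $u$, $v$ and the ends of the bridge.

\emph{Vertex move.} Take a vertex $v\notin V(Q)$; it is good. Choose $y$ uniformly among the flexible vertices for which $vy$ and $v\pi(y)$ are edges whose colors appear on flexible edges of $Q$. Call these flexible edges $z_1\pi(z_1)$ and $z_2\pi(z_2)$. The \emph{seeds} $y,z_1,z_2$ are distinct, since the coloring is proper. Replace $y\pi(y)$ by the cherry $yv\pi(y)$. For $i=1,2$, delete $z_i\pi(z_i)$ and apply an independent random bridge from $z_i$ to $z_i$.

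A move is \emph{valid} if the colors of its bridges are all distinct, and every inner point is flexible and is not close to a seed or to another inner point. In a valid move $x_{i-1}\ne\pi(x_i)$, so the added edges exist, and the result is again a rainbow union of disjoint cycles.

We check that these cycles are long. In a color move with $u,v$ close, exchanging the edges at $u$ and $v$ turns their cycle into a single path. Apart from this, the deleted edges cut $Q$ into paths with at least $\ell$ good vertices each. The only possible exception is a path between the cuts at $z_1$ and $z_2$, and such a path gets joined to a long one that ends at the cut of an inner point. So every new cycle has at least $\ell$ good vertices.

A step of the process is as follows. If $|T|<t$, attempt a color move with probability $|T|/t$. If $|T|=t$, attempt a vertex move with probability $\frac12$. \emph{The colors of the sampled bridges are removed from $T$ whether or not the move is valid.} If the move is valid, perform it and put the colors that have left $Q$ into $T$. If not, leave $Q$ unchanged. A valid color move increases $|T|$ by one. A valid vertex move decreases $|T|$ by one and adds a vertex to $Q$.

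\begin{claim}\label{step}
Suppose that (I1)--(I3) hold before a step. Then:
\begin{itemize}
\item[(a)] an attempted move is valid with probability at least $1-m^{-2}$;
\item[(b)] each color of $T$ is removed with probability $(1+O(m/t))\,m/t$;
\item[(c)] the matrix $D=\sum_c\Pr(c\text{ is added to }T)\,S_c$ has off-diagonal entries $O(m/n)$ and diagonal entries $O(m\sqrt\alpha)$, with constants independent of $C_1$. Moreover, $\|D(I-J)\|\le m/10$.
\end{itemize}
\end{claim}
\begin{proof}
Call a random vertex \emph{spread} if it takes each value with probability $O(1/n)$. The first choice in either move has $(1-O(\sqrt\alpha))n$ options, and each seed is one of a bounded number of injective functions of this choice. So the seeds are spread. By ($*$) and double stochasticity, the inner points are spread too.

Partition $V_0$ into arcs of the cycles, each with between $\ell$ and $2\ell$ good vertices, and singletons outside $Q$. The vertices close to a given vertex lie in $O(1)$ parts. Let $M$ be $P^j$ or its transpose, where $j\ge1$. By (I3) we can write $M=M'+M''$, where $M'$ has entries $O(1/n)$ and $\|M''\|=O(\lambda)$. For a spread vertex $u$, with $W$ ranging over the parts, we get
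\begin{equation}\label{near}
\E\max_W\,(M\mathbf 1_W)(u)\le O(\delta)+O\Big(\frac1n\sum_W\|M''\mathbf 1_W\|_2^2\Big)^{1/2}=O(\delta+\lambda).
\end{equation}

Consider an inner point together with a seed or another inner point. Omit a block of its bridge that has neither point in its interior. If both points are inner points of this bridge on the same side of the block, then by ($*$) one is obtained from the other by at least one free step. Otherwise the first point is obtained from an end of its bridge by at least one free step, independently of the second point once the seeds are given. In both cases \eqref{near} shows that the two points are close with probability $O(\delta+\lambda)$.

An inner point fails to be flexible with probability $O(\sqrt\alpha)$. By ($*$), two given steps have the same color with probability $O(1/t)$. A union bound over the $O(m^2)$ pairs proves (a).

By ($*$), a given step has color $c\in T$ with probability $(1\pm n^{-9})/|T|$, and two given steps both have color $c$ with probability $O(t^{-2})$. The expected number of sampled steps is $m|T|/t$, which proves (b).

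Each added color comes from the edge leaving one of $O(m)$ spread vertices. So a given color is added with probability $O(m/n)$. A good vertex is fixed by only $O(\sqrt\alpha n)$ of the involutions $\phi_c$, so the bounds on the entries of $D$ follow.

An inner point at least $m/100$ steps from both ends of its bridge is almost uniform in $V_0$. By (a), and by \eqref{avg} applied to the colors of the flexible edges, it contributes $o(1)$ to $\|D(I-J)\|$. The expected number of other added colors is at most $m/50+O(1)$. This proves (c).
\end{proof}

\begin{claim}
With high probability the process succeeds.
\end{claim}
\begin{proof}
Stop the process when it succeeds or fails. By Claim \ref{step}(a), the quantity $|T|+2|V(Q)|\le3n$ increases by at least $\frac13$ in expectation at each step. So with high probability the process stops within $n^2$ steps.

While $|T|<t$, the size of $T$ also has drift at least $\frac13$, and it always changes by at most $2m$. By Azuma's inequality and a union bound over time intervals, (I1) is violated within $n^2$ steps with probability at most $n^4e^{-\Omega(t/m^2)}=o(1)$.

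Let $X_i$ be the value of $X$ after $i$ steps, and put $\xi=1-m/t$. By Claim \ref{step}, until the process stops we have
$$X_{j+1}=\xi X_j+D_j+R_j+\Gamma_j .$$
Here $D_j$ is as in (c), $\|R_j\|=O(m^2/t)$, and the $\Gamma_j$ are martingale differences of norm $O(m)$. We set $\Gamma_j=0$ after stopping. Up to and including the stopping time,
$$X_i=\xi^iX_0+\sum_{j<i}\xi^{i-1-j}(D_j+R_j+\Gamma_j).$$
The coefficients $\xi^{i-1-j}$ sum to at most $t/m$. By the matrix Azuma inequality, the $\Gamma_j$ contribute norm at most $\lambda t$ for all $i\le n^2$, except with probability $2n^3e^{-\Omega(\lambda^2t/m)}=o(1)$. The $R_j$ and the diagonals of the $D_j$ contribute norm $O(m+t\sqrt\alpha)\le\lambda t$.

So (I3) holds, with $X'$ made up of $\xi^itJ$ and the off-diagonal parts of the $D_j$. Also $\|X_i(I-J)\|\le t/10+O(\lambda t)$, which gives (I2). Hence with high probability the process does not fail.
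\end{proof}

\subsubsection*{Merging the cycles}

We now have a rainbow union $Q$ of at most $1/\delta$ cycles, with at least $d-K$ vertices in total. Each cycle has at least $\ell/2$ flexible vertices. It remains to merge two cycles $Q_1$ and $Q_2$ into one, using $m$ of the palettes that were set aside. We can then repeat this with new palettes.

Choose sets $W_0,\dots,W_{m-2}$ of flexible vertices in disjoint arcs of $Q_1$, in this cyclic order, and a set $W_{m-1}$ of flexible vertices of $Q_2$. We take them all of the same size $\theta|V_0|$, with $\theta\ge\delta/(3m)$. Let $\Pi_i$ be the coordinate projection onto $W_i$. Let $P_i$ be the transition matrix of the free walk that uses the $i$-th palette. By \eqref{palette}, $P_i=J+E_i$ with $\|E_i\|\le\lambda$.

Expand the trace of $\Pi_0P_0\cdots\Pi_{m-1}P_{m-1}$. The term with no factor $E_i$ equals $\theta^m$. Since $J$ has rank one, a term with $k<m$ such factors has absolute value at most $\theta^{m-k}\lambda^k$. So the trace is at least
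$$\theta^m\big(2-(1+\lambda/\theta)^m\big)-n\lambda^m>0 .$$
Hence there are vertices $x_i\in W_i$ and colors $c_i$ from the $i$-th palette with $\phi_{c_i}(x_i)=\pi(x_{i+1})$, where indices are taken modulo $m$. By the position of the sets, $\pi(x_{i+1})\ne x_i$.

Replace each edge $x_i\pi(x_i)$ by the edge $x_i\pi(x_{i+1})$, which has color $c_i$. The result is rainbow. Following it from $x_i\in Q_1$, the next chosen vertex of $Q_1$ that we reach has index $i+2$ modulo $m-1$, and the passage from $x_{m-2}$ runs through all of $Q_2$. As $m-1$ is odd, we get a single cycle on $V(Q_1)\cup V(Q_2)$.

After all the merges we have a rainbow cycle of length at least $d-K$. This completes the proof of Theorem \ref{main}. \qed

\end{document}
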